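\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Weinstock inequality in the three-sphere]{A weighted isoperimetric inequality in the sphere and the Weinstock inequality for convex domains in $\bS^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the inverse mean curvature flow to prove a sharp inequality for convex domains in $\bS^{n+1}$, which relates the volume, the perimeter and the boundary integral of the distance to an arbitrary point. With its help we show that geodesic balls are the unique maximizers of the first non-zero Steklov eigenvalue among convex domains of given perimeter in $\bS^3$. This answers the spherical part of a question of Colbois, Girouard, Gordon and Sher in dimension three. No smoothness, symmetry or smallness is assumed. As a corollary, the same conclusion holds for convex domains of given volume.
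\end{abstract}

\maketitle

\section{Introduction}

\subsection{A weighted isoperimetric inequality in the sphere}

The isoperimetric inequality says that a ball encloses the largest volume for a given perimeter. For mean convex hypersurfaces, a related inequality involves the distance $r$ to a point. Gir\~ao-Rodrigues \cite{GR} showed that a star-shaped and strictly mean convex $\Sigma=\partial\Omega\subset\mathbb{R}^{n+1}$ satisfies
\begin{equation}\label{eq-euclid}
\int_\Sigma r\,d\mu-\Vol(\Omega)\geq R|\Sigma|-\Vol(B_R),\qquad\text{where }|\partial B_R|=|\Sigma|.
\end{equation}
Kwong-Wei \cite{KW} obtained inequalities of this type in warped products, with powers of the warping function as weights. Zhou-Zhou \cite{ZZ} proved the anisotropic form of \eqref{eq-euclid}, with the distance measured from any point. In their argument, $r$ grows along the inverse mean curvature flow at most at the speed of the flow, so subtracting the volume removes the curvature from the evolution of $\int_\Sigma r\,d\mu$. We apply this idea in the sphere.

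We call a non-empty open set $\Omega\subsetneq\bS^{n+1}$ a \emph{convex domain} if the cone $\{tx:t>0,\ x\in\Omega\}$ is convex. Hemispheres and lunes are included. Its boundary $\Sigma$ satisfies $|\Sigma|\leq|\bS^n|$, so there is a unique $R\in(0,\frac\pi2]$ for which the geodesic ball $B_R$ has $|\partial B_R|=|\Sigma|$. We call $R$ the \emph{area radius} of $\Omega$.

\begin{thm}\label{thm-weighted}
Let $\Omega\subset\bS^{n+1}$, $n\geq2$, be a convex domain with boundary $\Sigma$ and area radius $R$. Then for any point $p\in\bS^{n+1}$,
\begin{equation}\label{eq-weighted}
\int_\Sigma \mathrm{dist}(p,x)\,d\mu-\Vol(\Omega)\geq R|\Sigma|-\Vol(B_R).
\end{equation}
Equality holds for the ball $B_R$ centered at $p$.
\end{thm}

\subsection{Weinstock inequality in $\bS^3$}

The first non-zero Steklov eigenvalue of $\Omega$ is
\begin{equation}\label{eq-steklov}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|Df|^2}{\int_\Sigma f^2d\mu}:f\in H^1(\Omega),\ f|_\Sigma\neq0,\ \int_\Sigma f\,d\mu=0\right\}.
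\end{equation}
Weinstock \cite{W} proved that the disk maximizes $\sigma_1$ among simply connected plane domains of given perimeter. His proof is conformal and also applies in $\bS^2$ and $\mathbb{H}^2$. In higher dimensional Euclidean space, Bucur-Ferone-Nitsch-Trombetti \cite{BFNT} proved the inequality for convex domains, while Fraser-Schoen \cite{FS} showed that it fails for contractible ones.

Colbois-Girouard-Gordon-Sher \cite[Open Question 4.27]{CGGS} asked whether the inequality for convex domains holds in hyperbolic space and in the sphere. The hyperbolic case was proved by Gu-Li-Wan \cite{GLW} in dimension at least four, and by Sun-Wang-Wang \cite{SWW} and Gu-Li-Wan \cite{GLW2} in dimension three. Gao-Wei-Zhou \cite{GWZ} treated outward-minimizing domains in Euclidean and hyperbolic space. We settle the spherical case in the first dimension where conformal maps are unavailable.

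\begin{thm}\label{thm-main}
Let $\Omega\subset\bS^3$ be a convex domain with area radius $R$. Then
\begin{equation}\label{eq-main}
\sigma_1(\Omega)\leq\sigma_1(B_R)=\frac{2(1-R\cot R)}{R-\sin R\cos R},
\end{equation}
and equality holds if and only if $\Omega$ is a geodesic ball.
\end{thm}

For given volume, balls maximize $\sigma_1$ among all domains in Euclidean space (Brock \cite{B}) and in hyperbolic space (Binoy-Santhanam \cite{BS}), but not in the sphere (Castillon-Ruffini \cite{CR}). Our proof shows that convexity restores this property in $\bS^3$.

\begin{cor}\label{cor-volume}
Let $\Omega\subset\bS^3$ be a convex domain and $B$ a geodesic ball of the same volume. Then $\sigma_1(\Omega)\leq\sigma_1(B)$, and equality holds if and only if $\Omega$ is a geodesic ball.
\end{cor}

As in \cite{BS,GLW}, we test \eqref{eq-steklov} with the eigenfunctions of a ball. In the sphere these functions blow up at the antipode of the center. Moreover, their energy density increases with the radius, so the usual mass transplantation has the wrong sign. We resolve the first difficulty by finding an admissible center $p$ such that $\Omega$ lies in the hemisphere around $p$. For the second, we combine Theorem \ref{thm-weighted} with Poincar\'e inequalities.

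\begin{rem}
Theorem \ref{thm-weighted} and the choice of the center (Proposition \ref{prop-center}) hold in every dimension. The other estimates are specific to $\bS^3$, and we do not settle the question in higher dimensions. The decimal numbers below come from evaluating explicit elementary functions at finitely many points.
\end{rem}

Section \ref{sec-prelim} collects facts on convex domains, on the flow and on the eigenfunctions of balls. Theorem \ref{thm-weighted} is proved in Section \ref{sec-weighted}, and Theorem \ref{thm-main} and Corollary \ref{cor-volume} in Section \ref{sec-weinstock}.

\section{Preliminary}\label{sec-prelim}

\subsection{Convex domains in the sphere}\label{sec-convex}

We regard points and tangent vectors of $\bS^{n+1}$ as vectors in $\mathbb{R}^{n+2}$. If $\Omega$ is convex with outer unit normal $\nu$, then $\nu(x)\cdot\xi\leq0$ for all $\xi\in\overline\Omega$.

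Choose coordinates with $(1,0,\dots,0)\in\Omega$. The cone over $\Omega$ is $\{x_0>h_K(x')\}$, where $h_K$ is the support function of a compact convex set $K\subset\mathbb{R}^{n+1}$. Thus $\Sigma$ is the radial graph of the Lipschitz function $\operatorname{arccot}h_K:\bS^n\to(0,\pi)$. Approximate $K$ by smooth bodies of positive curvature \cite{S}. Their support functions converge uniformly on $\bS^n$, and their gradients converge boundedly almost everywhere. We obtain convex domains $\Omega_j$ which are \emph{strictly convex}, meaning smooth with positive principal curvatures, such that $\Sigma_j\to\Sigma$ uniformly and
\begin{equation}\label{eq-approx}
\Vol(\Omega_j)\to\Vol(\Omega),\qquad\int_{\Sigma_j}f(x,\nu)\,d\mu\to\int_\Sigma f(x,\nu)\,d\mu\quad\text{for continuous }f.
\end{equation}

We write $\av f=|\Sigma|^{-1}\int_\Sigma f\,d\mu$ and $\Var(f)=\av{f^2}-\av f^2$. A smooth convex surface in $\bS^3$ has Gauss curvature at least $1$, so by Lichnerowicz's theorem its first non-zero Laplace eigenvalue is at least $2$. By \eqref{eq-approx}, every convex domain in $\bS^3$ therefore satisfies
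\begin{equation}\label{eq-poincare}
\av{|\nabla^\Sigma f|^2}\geq2\Var(f)\quad\text{for all $f$ smooth near }\Sigma.
\end{equation}

\subsection{Inverse mean curvature flow}

Along the flow $\partial_tX=H^{-1}\nu$ we have
\begin{equation}\label{eq-evolution}
\partial_t\,d\mu=d\mu,\qquad\frac{d}{dt}\Vol(\Omega_t)=\int_{\Sigma_t}\frac1H\,d\mu.
\end{equation}

\begin{thm}[\cite{G,MS}]\label{thm-flow}
The flow starting from the boundary of a strictly convex domain in $\bS^{n+1}$, $n\geq2$, has a smooth strictly convex solution on a finite interval $[0,T)$. As $t\to T$, it converges in $C^1$ to an equator.
\end{thm}

Together with \eqref{eq-approx}, this gives the bound $|\Sigma|\leq|\bS^n|$ stated above.

\subsection{Eigenfunctions of geodesic balls in $\bS^3$}

For $r\in(0,\frac\pi2]$ put
\[
h=\cot r,\qquad g=\frac{\Vol(B_r)}{|\partial B_r|}=\frac{r(1+h^2)-h}{2},\qquad q=g',\quad u=\frac{g''}{g'},\quad k=\frac{g'''}{g'},\quad\sigma=\frac{g'}{g}.
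\]
Differentiation gives
\begin{equation}\label{eq-ode}
q=1-2hg,\qquad g''=2(1+h^2)g-2hq,\qquad g'''=4(1+h^2)(q-hg)-2hg''.
\end{equation}
In polar coordinates $(r,\theta)$, the first identity says that $\mathrm{div}(g\partial_r)=1$. The second says that the functions $g(r)\theta_i$ are harmonic, and separation of variables gives $\sigma_1(B_r)=\sigma(r)$. With $L=\frac\pi4-g$, we also define
\[
N=q^2-gg'',\qquad d=\frac{1-q^2-2g''L}{L^2},\qquad e=\frac{L/q-(\frac\pi2-r)}{L^2}.
\]
The following rounded values are obtained from \eqref{eq-ode}:
\begin{equation}\label{eq-table}
\begin{array}{c|cccccccc}
h&g&q&u&k&\sigma&d&e&3N/(1-q)\\\hline
0.25&0.57934&0.71033&1.2331&2.7669&1.2261&3.1664&1.0624&\\
0.3&0.54724&0.67166&1.1762&2.5886&1.2274&3.0429&1.1130&0.1718\\
0.4&0.49037&0.60771&1.0720&2.2847&1.2393&2.8294&1.2060&0.3811\\
0.5&0.44197&0.55803&0.9800&2.0399&1.2626&2.6535&&
\end{array}
\end{equation}

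\begin{lem}\label{lem-g}
\begin{enumerate}
\item[(i)] The functions $g,q,u,k$ and $g/\sin r$ are increasing in $r$. Moreover $g\leq\frac\pi4$, $\frac13\leq q\leq1$, $u\leq\frac\pi2$ and $k\leq4$.
\item[(ii)] There is $r_*$ with $0.25<\cot r_*<0.26$ such that $\sigma$ decreases on $(0,r_*]$ and increases on $[r_*,\frac\pi2]$. The numbers $\sigma_*=\sigma(r_*)$ and $z_*=g(r_*)$ satisfy $\sigma_*>1.224$ and $0.572<z_*<0.58$.
\item[(iii)] We have $q\leq\frac13+\frac65g^2$.
\item[(iv)] The inequality $3N\leq\lambda(1-q)$ holds with $\lambda=0.6$ for all $r$, with $\lambda=0.4$ for $h\in[0.25,0.4]$, and with $\lambda=0.2$ for $h\in[0.25,0.3]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $g=-\frac12(r\cot r)'=\sum_{j\geq1}2j\,\zeta(2j)\pi^{-2j}r^{2j-1}$. Hence $g$, $q$, $g/r$ and $g/\sin r$ are increasing. For both $g''/g$ and $g'''/g'$, the quotient of the $j$-th coefficients is
\[
(2j+1)(2j+2)\frac{\zeta(2j+2)}{\pi^2\zeta(2j)}.
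\]
It is strictly increasing in $j$, because $\zeta$ is log-convex. So $g''/g$ and $k$ have positive derivative \cite{BK}. The function $u'=k-u^2$ is positive at $0$, and at any zero it would have derivative $k'>0$. Thus it has no first zero. The stated bounds are the values at the endpoints.

(ii) We have $\sigma'=g''/g-\sigma^2=2(1+h^2)-2h\sigma-\sigma^2$. At a zero of $\sigma'$ we get $\sigma''=(g''/g)'>0$, so there is at most one zero. At $h=0.25$ we find $\sigma'>0.008$. At $h=0.26$ we find $g=0.5727\ldots$ and $\sigma'<-0.005$. Finally, $\sigma_*=\sqrt{2+3h^2}-h$ with $h=\cot r_*$, which exceeds $1.224$.

(iii) By \eqref{eq-ode},
\begin{equation}\label{eq-gg}
gg''=2g^2-\tfrac12(1-q)(3q-1).
\end{equation}
It follows that $\eta=\frac13+\frac65g^2-q$ solves $\eta'+3h\eta=\frac15g(3q-1)\geq0$. Hence $\eta\sin^3r\geq0$.

(iv) By \eqref{eq-gg} and (iii), $N\leq\frac1{18}+\frac q3-\frac{q^2}2$. This is less than $\frac15(1-q)$ for every real $q$. For $h\in[0.25,0.4]$ we have $q>0.6$, $k>2.28$ and $u,\sigma<1.24$. So for $\lambda\leq0.4$,
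\[
\big(\lambda(1-q)-3N\big)'=q\Big(\frac{3qk}{\sigma}-(\lambda+3q)u\Big)\geq q\big(5.5q-1.24(0.4+3q)\big)>0.
\]
The last two claims now follow from the last column of \eqref{eq-table}.
\end{proof}

We will use the following elementary fact about a function $\Lambda\in C^1[0,\frac\pi4]$.
\begin{quote}
$(\ast)$ Suppose that $\Lambda$ is strictly convex on $[0,\tau]$ and concave on $[\tau,\frac\pi4]$ for some $\tau\in[0,\frac\pi4]$, and that its tangent at $z_1$ lies strictly below $\Lambda$ at $\frac\pi4$. Then for every $z_0\leq z_1$, the tangent at $z_0$ lies strictly below $\Lambda$ on $[0,\frac\pi4]\setminus\{z_0\}$.
\end{quote}
Indeed, we must have $z_1<\tau$, and the value at $\frac\pi4$ of the tangent at $z_0$ increases with $z_0\in[0,\tau]$. The claim then follows from convexity on $[0,\tau]$ and from concavity on $[\tau,\frac\pi4]$.

\begin{lem}\label{lem-tangent}
Regard $q$ and $r$ as functions of $z=g(r)\in[0,\frac\pi4]$, and let
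\[
\Lambda_{a,b}(z)=az^2-q^2-br,
\]
where either $b=0$, or $b>0$ and $a\geq2.29$. Let $r_1\in[0,\frac\pi2)$ satisfy $a+b\,e(r_1)>d(r_1)$. Then for every $z_0\leq g(r_1)$, the tangent at $z_0$ lies strictly below $\Lambda_{a,b}$ away from $z_0$.
\end{lem}

\begin{proof}
The second derivative in $z$ is $2a-2k+bg''/q^3$. It is decreasing if $b=0$. If $b>0$, it is positive for $h\geq0.4$. For $h\leq0.4$ it is decreasing, since $(\log(g''/q^3))'=(k-3u^2)/u<0$. Here we used $k\leq4<3u^2$ for $h\leq0.3$, and $k<2.6<3u^2$ for $h\in[0.3,0.4]$. At $\frac\pi4$, the function exceeds its tangent at $g(r_1)$ by $(a+be-d)L^2>0$. So $(\ast)$ applies.
\end{proof}

\section{Proof of the Weighted Isoperimetric Inequality}\label{sec-weighted}

Fix $p\in\bS^{n+1}$ and let $r=\mathrm{dist}(p,\cdot)$. For a convex domain with area radius $R$, we define the following spherical counterpart of the functional in \cite{GR,ZZ}:
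\[
Q(\Sigma)=\frac1{|\Sigma|}\left(\int_\Sigma r\,d\mu-\Vol(\Omega)+\Vol(B_R)\right)-R.
\]

\begin{prop}\label{prop-mono}
The quantity $Q(\Sigma_t)$ is nonincreasing along the flow of Theorem \ref{thm-flow}.
\end{prop}

\begin{proof}
Since $r$ is $1$-Lipschitz, it changes at rate at most $1/H$ along each trajectory. Hence $Q(\Sigma_t)$ is locally Lipschitz, and \eqref{eq-evolution} gives for almost every $t$
\[
\frac d{dt}\left(\int_{\Sigma_t}r\,d\mu-\Vol(\Omega_t)\right)\leq\int_{\Sigma_t}r\,d\mu.
\]
The area radius $R_t$ satisfies $\frac d{dt}\Vol(B_{R_t})=|\Sigma_t|\frac d{dt}R_t$. Using $\frac d{dt}|\Sigma_t|=|\Sigma_t|$, we obtain
\[
\frac d{dt}Q(\Sigma_t)\leq\frac{\Vol(\Omega_t)-\Vol(B_{R_t})}{|\Sigma_t|}.
\]
As $\Omega_t$ lies in a hemisphere, the right side is nonpositive by the isoperimetric inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weighted}]
By \eqref{eq-approx} we may assume that $\Omega$ is strictly convex. As $t\to T$, we have $R_t\to\frac\pi2$ and $\Vol(\Omega_t)-\Vol(B_{R_t})\to0$. The limit equator is invariant under $x\mapsto-x$, and $r(x)+r(-x)=\pi$. So the mean of $r$ over it is $\frac\pi2$, wherever $p$ lies. Thus $Q(\Sigma_t)\to0$, and Proposition \ref{prop-mono} gives $Q(\Sigma)\geq0$.
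\end{proof}

\section{Proof of the Weinstock Inequality}\label{sec-weinstock}

We first choose the center of the test functions, and then treat small and large volumes separately. Finding a center of mass by extremizing a potential is classical. The additional point here is its location.

\begin{prop}\label{prop-center}
Let $\Omega\subset\bS^{n+1}$ be a convex domain other than a hemisphere, and let $\psi\in C^1[0,1]$ be positive and nonincreasing. Then there is $p\in\Omega$ such that $x\cdot p\geq0$ on $\overline\Omega$ and
\[
m(p):=\int_\Sigma\psi(x\cdot p)\big(x-(x\cdot p)p\big)\,d\mu=0.
\]
\end{prop}

\begin{proof}
Assume first that $\Omega$ is strictly convex, and consider the compact set
\[
\mathcal C=\{p\in\overline\Omega:\ p\cdot\xi\geq0\text{ for all }\xi\in\overline\Omega\}.
\]
Integrating $\Delta_\Sigma x=-nx-H\nu$ gives $n\int_\Sigma x\cdot\xi\,d\mu=-\int_\Sigma H\nu\cdot\xi\,d\mu>0$ for $\xi\in\overline\Omega$. So the direction of $\int_\Sigma x\,d\mu$ belongs to $\mathcal C$, and $\mathcal C$ is not empty. Let $p$ maximize $\int_\Sigma\int_0^{x\cdot p}\psi(t)\,dt\,d\mu$ over $\mathcal C$. The gradient of this function is $m(p)$.

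We claim that $m(p)\cdot\xi>0$ for every $\xi\in\overline\Omega$ with $\xi\cdot p=0$. Put $y=x\cdot p$ and $\varphi(y)=\int_0^1\psi(ty)t^{n-1}dt$. Then $\varphi>0$, $\varphi'\leq0$ and $n\varphi+y\varphi'=\psi$. Since $\xi\cdot p=0$, we have
\[
\nabla^\Sigma y\cdot\nabla^\Sigma(x\cdot\xi)=-y\,(x\cdot\xi)-(\nu\cdot p)(\nu\cdot\xi).
\]
Multiplying $\Delta_\Sigma(x\cdot\xi)=-n\,x\cdot\xi-H\nu\cdot\xi$ by $\varphi(y)$ and integrating by parts, we get
\[
m(p)\cdot\xi=\int_\Sigma(n\varphi+y\varphi')\,x\cdot\xi\,d\mu
=-\int_\Sigma\varphi H\,\nu\cdot\xi\,d\mu-\int_\Sigma\varphi'(\nu\cdot p)(\nu\cdot\xi)\,d\mu.
\]
Both $\nu\cdot p$ and $\nu\cdot\xi$ are nonpositive, and $\nu\cdot\xi\not\equiv0$ by strict convexity. This proves the claim.

If $p\in\Sigma$, we also have $m(p)\cdot\nu(p)=\int_\Sigma\psi\,x\cdot\nu(p)\,d\mu<0$. By these two inequalities and compactness, the direction of $p+\varepsilon m(p)$ lies in $\mathcal C$ for small $\varepsilon>0$. Maximality of $p$ forces $m(p)=0$.

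For general $\Omega$, take a limit point $p$ of the centers of the $\Omega_j$ in \eqref{eq-approx}. Then $y\geq0$ on $\overline\Omega$ and
\[
\int_\Sigma\psi x\,d\mu=\Big(\int_\Sigma\psi y\,d\mu\Big)p.
\]
Since $\Omega$ is not a hemisphere, $\Sigma$ lies in no equator. Hence $\int_\Sigma\psi y\,d\mu>0$, and $p\cdot\xi>0$ for every unit vector $\xi$ with $x\cdot\xi\geq0$ on $\Omega$. By separation, $p\in\Omega$.
\end{proof}

From now on $\Omega\subset\bS^3$ is a convex domain other than a hemisphere. We apply Proposition \ref{prop-center} with $\psi(\cos r)=g(r)/\sin r$, which is smooth on $[0,1]$ and nonincreasing by Lemma \ref{lem-g}(i). Let $(r,\theta)$ be polar coordinates around $p$, and put $z=g(r)$ and $c=\partial_r\cdot\nu$. On $\Sigma$ we have
\begin{equation}\label{eq-center}
0<r\leq\tfrac\pi2,\qquad0<c\leq1,\qquad\av{z\theta}=0.
\end{equation}
The harmonic functions $g(r)\theta_i$ are therefore admissible in \eqref{eq-steklov}. Summing over $i$ and using the divergence theorem, we find
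\begin{equation}\label{eq-test}
\sigma_1(\Omega)\av{z^2}\leq\av{zqc},\qquad v:=\frac{\Vol(\Omega)}{|\Sigma|}=\av{zc}.
\end{equation}
Thus $\sigma_1(\Omega)<s$ whenever
\[
\Phi(s):=s\av{z^2}-\av{zqc}>0.
\]

\begin{prop}\label{prop-small}
Suppose that $\Omega$ is not a geodesic ball, and that some $\rho\in(0,r_*]$ satisfies
\begin{equation}\label{eq-constraints}
v\leq g(\rho),\qquad\av r-v\geq\rho-g(\rho).
\end{equation}
Then $\sigma_1(\Omega)<\sigma(\rho)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Define $r_0$ by $g(r_0)=z_0:=\av z$. We estimate $zqc$ in two ways. Since $|\nabla^\Sigma z|^2=q^2(1-c^2)$ and $q\geq\frac13$, for $s>0$ we have
\begin{align*}
2s\,zqc&\leq s^2z^2+q^2c^2=s^2z^2+q^2-|\nabla^\Sigma z|^2,\\
2s\,zqc&=2s\,zq-2s\,zq(1-c)\leq s^2z^2+q^2-\tfrac{2s}3z(1-c).
\end{align*}
We average both, apply \eqref{eq-poincare} to the first, and take a convex combination. For all $\lambda\in[0,1]$ this gives
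\begin{equation}\label{eq-mix}
2s\,\Phi(s)\geq\av{s^2z^2-q^2}+2(1-\lambda)\Var(z)+\frac{2s\lambda}3(z_0-v).
\end{equation}
We will only use $s\geq\sigma_*$, so that $s^2>1.498$ and $\frac{2s}3>0.816$. Note that $z$ is not constant on $\Sigma$, because $\Omega$ is not a ball.

\textbf{Step 2.} Suppose that $r_0<\rho$, and let $s=\sigma(\rho)$. The second condition in \eqref{eq-constraints} gives
\[
z_0-v\geq(r_0-\av r)+\int_{r_0}^\rho(1-q)\,dr,
\]
and $r_0\geq\av r$ by convexity of $g$. Put $a=1.498+2(1-\lambda)$ and $b=0.816\lambda$. Then \eqref{eq-mix} yields
\begin{equation}\label{eq-two}
2s\,\Phi(s)\geq\Big[\av{\Lambda_{a,b}(z)}-\Lambda_{a,b}(z_0)\Big]+\Big[s^2z_0^2-q(r_0)^2+\frac{2s\lambda}3\int_{r_0}^\rho(1-q)\,dr\Big].
\end{equation}
We choose $\lambda$ and $r_1\geq r_0$ as follows, the last column being read off from \eqref{eq-table}:
\[
\begin{array}{c|cccc}
\cot r_0&\lambda&a&\cot r_1&a+b\,e(r_1)-d(r_1)\\\hline
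{[0.4,\infty)}&0.6&2.298&0.4&>0.05\\
{[0.3,0.4)}&0.4&2.698&0.3&>0.01\\
(0.25,0.3)&0.2&3.098&0.25&>0.1
\end{array}
\]
By Lemma \ref{lem-tangent}, the first bracket in \eqref{eq-two} is positive. On $[r_0,\rho]$ we have $s\leq\sigma$, so Lemma \ref{lem-g}(iv) gives
\[
(s^2g^2-q^2)'=2s\,gq\Big(s-\frac{g''}{sg}\Big)\leq2s\,gq\Big(\sigma-\frac{g''}{\sigma g}\Big)=2sN\leq\frac{2s\lambda}3(1-q).
\]
As $s^2g^2-q^2$ vanishes at $\rho$, the second bracket is nonnegative. Hence $\Phi(\sigma(\rho))>0$.

\textbf{Step 3.} Suppose that $\rho\leq r_0\leq r_*$. Take $s=\sigma(\rho)\geq\sigma(r_0)$ and $\lambda=0$. By \eqref{eq-mix} and Lemma \ref{lem-tangent} with $\cot r_1=0.25$,
\[
2s\,\Phi(s)\geq\av{\Lambda_{3.498,0}(z)}-\Lambda_{3.498,0}(z_0)+z_0^2\big(s^2-\sigma(r_0)^2\big)>0.
\]

\textbf{Step 4.} Suppose that $r_0>r_*$. It suffices to prove $\Phi(\sigma_*)>0$. We use \eqref{eq-mix} with $s=\sigma_*$ and $v\leq z_*$, and distinguish three ranges of $z_0$.

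Let $z_*<z_0\leq0.64$. The function $\sigma_*^2z^2-q^2=z^2(\sigma_*^2-\sigma^2)$ vanishes at $z_*$ together with its derivative. Lemma \ref{lem-tangent}, with $a=\sigma_*^2+1.68$, $b=0$ and $\cot r_1=0.25$, shows that it is at least $-1.68(z-z_*)^2$. Taking $\lambda=0.16$ and using $z_0-z_*<0.068$, we get
\[
2s\,\Phi(s)\geq-1.68(z_0-z_*)^2+0.13(z_0-z_*)>0.
\]

Let $0.64\leq z_0\leq0.72$. Lemma \ref{lem-tangent} applies to $\Lambda_{2.658,0}$ with $\cot r_1=0.5$, and the tangent at $g(r_1)$ gives $2.658z^2-q^2\geq1.2557z-0.3472$. Taking $\lambda=0.42$, we get
\[
2s\,\Phi(s)\geq-1.16z_0^2+1.2557z_0-0.3472+0.342(z_0-0.58).
\]
The right side is concave in $z_0$ and exceeds $0.001$ at both endpoints.

Let $z_0\geq0.72$. Since $d(0)=\frac{128}{9\pi^2}<1.498$, Lemma \ref{lem-tangent} with $r_1=0$ gives $1.498z^2-q^2\geq-\frac19$. Taking $\lambda=1$, we get $2s\,\Phi(s)\geq-\frac19+0.816\cdot0.14>0$.
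\end{proof}

For large volumes, \eqref{eq-poincare} is too weak. We expand in spherical harmonics instead, as in Fuglede \cite{F}. The condition $\av{z\theta}=0$ controls the harmonics of degree one, and convexity supplies the gradient bound.

\begin{prop}\label{prop-large}
Suppose that $\Omega$ is not a geodesic ball, and that $\Vol(\Omega)=\Vol(B_\rho)$ with $\rho\in[r_*,\frac\pi2)$. Then $\sigma_1(\Omega)<\sigma(\rho)$.
\end{prop}

\begin{proof}
Write $\Sigma$ as a graph $r=r(\theta)$, so that $d\mu=c^{-1}\sin^2r\,d\theta$. Let $\E$ denote the mean over $\bS^2$, and put
\[
F=g\sin^2r=\int_0^r\sin^2t\,dt,\qquad\gamma=\frac g{\sin^2r},\qquad X=\frac1c-1\geq0,\qquad Y=\E[gFX].
\]
Then $\bar F:=\E F=\Vol(\Omega)/4\pi=F(\rho)$. Also $Y>0$, since $\Omega$ is not a ball. Regard $\Psi_s=F(sg-q)$ as a function of $F\in[0,\frac\pi4]$. We have
\begin{equation}\label{eq-Phi}
\frac{|\Sigma|}{4\pi}\Phi(s)=\E[\Psi_s(F)]+sY.
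\end{equation}

\textbf{Step 1.} We bound the variance of $F$ by $Y$. Let $\omega=\pi-4\bar F$. Since $\cot\rho<0.26$, we have $0<\omega<1$. At a point of $\Sigma$ with normal $\nu$, let $\beta$ be the angle between $p$ and $-\nu$, so that $\cos\beta=c\sin r$. The domain lies in both hemispheres around $p$ and $-\nu$, and their intersection has volume $\pi(\pi-\beta)$. Hence $\beta\leq\omega$, which gives
\begin{equation}\label{eq-lune}
X\leq\sec\omega-1,\qquad\cot r\leq\tan\omega\qquad\text{on }\Sigma.
\end{equation}
If $\gamma\geq\gamma_0$ on $\Sigma$, it follows that
\[
|\nabla_{\bS^2}F|^2=X(X+2)\sin^6r\leq\gamma_0^{-2}(1+\sec\omega)\,gFX.
\]
By \eqref{eq-center}, $\E[F(1+X)\theta]=0$. So the component $F_1$ of $F$ of degree one equals that of $-FX$. Since $F\leq g$, we get
\[
\E[F_1^2]\leq\E[F^2X^2]\leq(\sec\omega-1)Y.
\]
The first two non-zero eigenvalues of $\bS^2$ are $2$ and $6$. Therefore
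\begin{equation}\label{eq-K}
6\,\E[(F-\bar F)^2]\leq\E[|\nabla_{\bS^2}F|^2]+4\,\E[F_1^2]\leq KY,\qquad K=\frac{1+\sec\omega}{\gamma_0^2}+4(\sec\omega-1).
\end{equation}

Since $\gamma'=(2q-1)/\sin^2r$, the minimum of $\gamma$ is attained where $q=\frac12$, and there $\gamma=(1+h^2)/(4h)$. At $h=\frac23$ we have $q=0.498\ldots$, so this point has $h<\frac23$. Thus we can always take $\gamma_0=\frac{13}{24}$. If $\omega\leq0.2$, then $h<0.25$ on $\Sigma$ by \eqref{eq-lune}, and we can take $\gamma_0=0.615$.

\textbf{Step 2.} Fix $s_0=1.224$. Using \eqref{eq-ode}, we compute
\begin{equation}\label{eq-Psi}
\frac{d\Psi_{s_0}}{dF}=s_0g(1+q)-q^2-2g\gamma,\qquad\frac{d^2\Psi_{s_0}}{dF^2}=-2D,
\end{equation}
where
\[
D=(1+h^2)P,\qquad P=q^2(u-s_0)+\gamma(3q-1-s_0g).
\]
We claim that $D<0.3$ for $h\geq0.5$, and that $D$ is strictly increasing in $r$ for $h\leq0.5$.

For $h\geq0.5$ we have $u<s_0$, and $3q-1-s_0g\leq g(3.6g-s_0)$ by Lemma \ref{lem-g}(iii). So $D\leq0$ if $g\leq0.34$. Otherwise $h<1$ and $g<0.442$, whence $D\leq4g^2(3.6g-s_0)<0.3$.

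For $h\leq0.5$ we have $k>2.03$, $0.98\leq u\leq\frac\pi2$ and $\frac12<q\leq1$. Also $s_0<\sigma\leq\frac4\pi$, so $0.96q\leq s_0g\leq q$. Hence $P\leq0.35q^2+1.04\gamma q$, while
\[
P'=q^2(u^2-2s_0u+k)+\gamma q(3u-s_0)+\gamma'(3q-1-s_0g)\geq0.5q^2+1.7\gamma q.
\]
Thus $D'=(1+h^2)(P'-2hP)>0$, which proves the claim.

Consequently, for $C\geq0.3$ the function $\Psi_{s_0}+CF^2$ is first strictly convex and then concave, as in $(\ast)$. For $h>0$, let $F_h$ be the value of $F$ at $\cot r=h$, and put
\[
\kappa(h)=\frac{\Psi_{s_0}(F_h)+\frac{d\Psi_{s_0}}{dF}(F_h)(\frac\pi4-F_h)-\Psi_{s_0}(\frac\pi4)}{(\frac\pi4-F_h)^2}.
\]
Put also $\kappa(0)=\max D=\pi-s_0(1+\frac{\pi^2}{16})$. If $\cot\rho\geq h_1$ and $C>\kappa(h_1)$, then $(\ast)$, or convexity when $h_1=0$, shows that $\Psi_{s_0}+CF^2$ lies above its tangent at $\bar F$. Therefore
\begin{equation}\label{eq-C}
\E[\Psi_{s_0}(F)]-\Psi_{s_0}(\bar F)\geq-C\,\E[(F-\bar F)^2].
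\end{equation}

\textbf{Step 3.} Let $s=\sigma(\rho)>s_0$, so that $\Psi_s(\bar F)=0$. The difference $\Psi_s-\Psi_{s_0}=(s-s_0)gF$ is convex in $F$, because $\frac d{dF}(gF)=g(1+q)$ is increasing. Hence \eqref{eq-C} also holds for $\Psi_s$. With \eqref{eq-Phi} and \eqref{eq-K}, we conclude that
\[
\frac{|\Sigma|}{4\pi}\Phi(s)\geq\Big(s_0-\frac{CK}6\Big)Y.
\]
It remains to check that $CK<6s_0=7.344$. Note that $\omega=2\arctan h+\frac{2h}{1+h^2}$ with $h=\cot\rho$, which increases with $h$. For $\cot\rho\in[h_1,h_2]$, we evaluate $\kappa$ at $h_1$ using \eqref{eq-Psi}, and $\omega$ at $h_2$:
\[
\begin{array}{c|cc|ccc|c}
[h_1,h_2]&\kappa(h_1)&C&\omega\leq&\gamma_0&K\leq&CK\leq\\\hline
{[0,0.05]}&1.1626&1.17&0.1997&0.615&5.5&6.44\\
{[0.05,0.1]}&0.9701&0.98&0.3974&13/24&7.45&7.31\\
{[0.1,0.16]}&0.8137&0.82&0.6294&13/24&8.6&7.06\\
{[0.16,0.22]}&0.6634&0.67&0.8528&13/24&10.7&7.17\\
{[0.22,0.26]}&0.5445&0.55&0.9959&13/24&13.1&7.21
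\end{array}
\]
In each case $\Phi(\sigma(\rho))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-volume}]
Geodesic balls, including the hemisphere, give equality in both statements. Suppose that $\Omega$ is not a ball, and define $R_0<\frac\pi2$ by $\Vol(B_{R_0})=\Vol(\Omega)$. The isoperimetric inequality gives $R_0\leq R$. We must show that
\begin{equation}\label{eq-final}
\sigma_1(\Omega)<\min\{\sigma(R_0),\sigma(R)\}.
\end{equation}

If $R_0\geq r_*$, then Proposition \ref{prop-large} and Lemma \ref{lem-g}(ii) give $\sigma_1(\Omega)<\sigma(R_0)\leq\sigma(R)$.

If $R_0<r_*$, let $\rho=\min\{R,r_*\}$. Then $R_0\leq\rho\leq R$, so
\[
v=\frac{\Vol(B_{R_0})}{|\partial B_R|}\leq g(\rho).
\]
Dividing \eqref{eq-weighted} by $|\Sigma|$ and using $q\leq1$, we also get
\[
\av r-v\geq R-g(R)\geq\rho-g(\rho).
\]
Proposition \ref{prop-small} now gives $\sigma_1(\Omega)<\sigma(\rho)$. Since $\rho$ minimizes $\sigma$ on $[R_0,R]$, this proves \eqref{eq-final}.
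\end{proof}

\end{document}
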